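\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ZI}{\mathbb{Z}_{\mathbb{I}}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\title{Sharper error terms in Baker type lower bounds\\ of exponential values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove explicit Baker type lower bounds for linear forms in $1,e^{\alpha_1z},\dots,e^{\alpha_mz}$ over $\mathbb{Q}$ or an imaginary quadratic field. At every point $z$ they improve the bound of Ernvall-Hyt\"onen, Lepp\"al\"a and Matala-aho. Among any $s$ points there is one at which the leading error term can be divided by a further factor $\sqrt s$. It follows that for almost all points $z$, Baker's error term of order $1/\sqrt{\log\log h}$ may be replaced by one of order $1/\log\log h$, in a range of $h$ doubly exponential in a power of the height of $z$. We also improve the order of the dependence on $m$ in the Baker--Mahler form of the bound for $1,e,\dots,e^m$.
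\end{abstract}

\section{Introduction}

Throughout, $\mathbb{I}$ is either $\mathbb{Q}$ or an imaginary quadratic field, $\ZI$ is its ring of integers, and $\alpha_0=0,\alpha_1,\dots,\alpha_m$ are distinct elements of $\mathbb{I}$. We study inequalities
\begin{equation}\label{BT}
\left|\beta_0+\beta_1e^{\alpha_1}+\dots+\beta_me^{\alpha_m}\right|>\frac1{h^{1+\epsilon(h)}},
\qquad h=h_1\cdots h_m,\quad h_j=\max\{1,|\beta_j|\},
\end{equation}
where $\overline\beta=(\beta_0,\dots,\beta_m)\in\ZI^{m+1}\setminus\{\overline0\}$. The exponent $1$ is best possible by the box principle, so the problem is the size of $\epsilon(h)$. For $\alpha_j=j$ we shall obtain
\[
\epsilon(h)=\frac{(m+1)\sqrt{\log 4m}}{\sqrt{\log\log h}}+O_m\!\left(\frac1{\log\log h}\right).
\]
For $\alpha_j=j/q$ and almost all integers $q\le Z$ we shall remove the square root altogether:
\[
\epsilon(h)\ll\frac{m\log(mZ)}{\log\log h}\qquad\text{whenever}\qquad
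m\log(mZ)\ll\log\log h\le Z^{1/(2m+4)}.
\]

Baker \cite{Baker} proved \eqref{BT} over $\mathbb{Q}$ with $\epsilon(h)=O(1/\sqrt{\log\log h})$. Explicit versions are due to Mahler \cite{Mahler75} and Sankilampi \cite{Sank}. The sharpest one known to us is that of Ernvall-Hyt\"onen, Lepp\"al\"a and Matala-aho \cite{ELM}, which for $\alpha_j=j$ gives
\[
\epsilon(h)=\frac{(4+7m)\sqrt{\log(m+1)}}{\sqrt{\log\log h}}.
\]

If every $h_j$ is replaced by $\max_jh_j$, then Hermite's explicit approximations give the much smaller error term $O(1/\log\log h)$; see Mahler \cite{Mahler32} and \cite{EMS}. Fel'dman obtained a Baker type bound of this quality for another family of $E$-functions, see \cite{Vaan}, but the corresponding approximations to the exponential function are not explicitly known. Matala-aho and Sepp\"al\"a \cite{MS} studied them in order to narrow this gap. They found a large common factor of the relevant minors, whose use was left conditional on a rank hypothesis.

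One would like to have $\epsilon(h)=O(1/\log\log h)$ in \eqref{BT} for every fixed $\alpha_1,\dots,\alpha_m$ and all large $h$. We do not prove this. We reach that error term for almost all points in a long range of $h$ (Corollary \ref{almostall}), and at every point when the coefficients have suitable sizes (Theorem \ref{shape}). For a fixed point and unrestricted coefficients, our improvement is in the coefficient of $1/\sqrt{\log\log h}$. The results are stated and compared in Section \ref{Results}.

The earlier proofs construct one Pad\'e type approximation of degree $n$ by Siegel's lemma, leaving $T$ parameters free. Its coefficients have logarithmic size about $n^2/T$, the free parameters cause a loss $T\log n$, and balancing the two produces the square root. We use instead a whole $T$-dimensional space of approximations and form an interpolation determinant in the manner of Laurent \cite{Laurent}. In the determinant, the extra denominators caused by the free parameters cancel against extra vanishing at the origin. What remains is the cost of differentiation, and this is divided by $s$ when the rows are shared among $s$ points.

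\section{Results and comparison}\label{Results}

\subsection{Results}

Let $m\ge1$ and write $\alpha_j=x_j/y_j$ with $x_j\in\ZI$ and $y_j\in\mathbb{Z}^+$ for $j=1,\dots,m$. As in \cite{ELM}, put
\[
g_1=\lcm(y_1,\dots,y_m),\qquad g_2=\max_j\{|x_j|+y_j\}.
\]
For $Z\ge1$ let $\mathcal Z$ be the set of the numbers $p/q$ with $p,q\in\ZI$ and $1\le|p|,|q|\le Z$. Further, put
\[
X=\max_j|x_j|,\qquad Y=\max_jy_j,\qquad A=1+\max_j|\alpha_j|,
\]
\[
G=\log(4XY),\qquad B=4\log g_1+7\log(AZ)+3.
\]
Since $X\le g_1A$ and $Y\le g_1$, we have
\begin{equation}\label{GB}
\log4\le G\le\log4+2\log g_1+\log A\le B/2.
\end{equation}

A \emph{box} is a tuple $\overline H=(H_1,\dots,H_m)$ of real numbers $H_j\ge1$ with $H=H_1\cdots H_m>1$. We define $w>0$ by
\[
we^w=\log H.
\]
When $\log H\ge e$, we have $\log\log H-\log\log\log H\le w\le\log\log H$. We say that a point $z$ \emph{admits the error term $\epsilon$} for $\overline H$ if
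\[
\left|\beta_0+\beta_1e^{\alpha_1z}+\dots+\beta_me^{\alpha_mz}\right|>\frac1{H^{1+\epsilon}}
\]
for all $\overline\beta\in\ZI^{m+1}\setminus\{\overline0\}$ with $|\beta_j|\le H_j$, $j=1,\dots,m$.

\begin{Theorem}\label{main}
Let $s\ge1$ be an integer and let $\overline H$ be a box with
\begin{equation}\label{hyp}
w\ge\max\{25m^2G/s,\ 4sG,\ 5mB\}.
\end{equation}
Then all points $z\in\mathcal Z$, with at most $s-1$ exceptions, admit the error term
\begin{equation}\label{eps}
\epsilon=(m+1)(1+3m\eta)\left(\eta+\frac Bw\right),\qquad\text{where}\quad \eta=\sqrt{\frac G{sw}}.
\end{equation}
\end{Theorem}

For $s=1$ there are no exceptions, and we get a bound of the classical kind.

\begin{Corollary}\label{single}
Let $m\ge2$ and $w\ge80m^2\log g_2$. Then $z=1$ admits the error term \eqref{eps} with $s=Z=1$. This error term satisfies
\[
\epsilon\le4.2(m+1)\sqrt{\frac{\log g_2}w}
\qquad\text{and}\qquad
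\epsilon=\frac{(m+1)\sqrt G}{\sqrt{\log\log H}}+O\!\left(\frac1{\log\log H}\right),
\]
where the implied constant depends only on the $x_j$ and $y_j$. Here $G\le3\log g_2$.
\end{Corollary}

Taking $s$ as large as possible removes the square root.

\begin{Corollary}\label{almostall}
{\rm(a)} If $w\ge8mB$, then all but fewer than $w/(4G)$ points $z\in\mathcal Z$ admit the error term $4(m+1)B/w$ for $\overline H$.

{\rm(b)} Let $U\ge1$. For all but at most $3^mU^{m+2}$ points $z\in\mathcal Z$, the inequality
\[
\left|\beta_0+\beta_1e^{\alpha_1z}+\dots+\beta_me^{\alpha_mz}\right|>\frac1{h^{1+\epsilon(h)}},
\qquad \epsilon(h)=\frac{6(m+1)B}{\log\log h},
\]
holds for every $\overline\beta\in\ZI^{m+1}$ with $10mB\le\log\log h\le U$.
\end{Corollary}

The set $\mathcal Z$ has $\gg Z^2$ elements, and the exceptional set in (b) does not depend on $\overline\beta$.

The last two theorems concern the fixed point $z=1$. The first one interpolates between the error terms of Mahler and Baker.

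\begin{Theorem}\label{shape}
Number the $\alpha_j$ so that $H_1\ge\dots\ge H_m$, and put
\[
\rho=1-\max_{1\le k\le m}\frac{k\log H_k}{\log H}\in[0,1).
\]
There are effectively computable numbers $c$ and $H_0$, depending only on the $\alpha_j$, such that for $H\ge H_0$ the point $z=1$ admits the error term
\[
c\left(\sqrt{\frac\rho{\log\log H}}+\frac1{\log\log H}\right).
\]
\end{Theorem}

For instance, the error term is $O(1/\log\log H)$ if some of the $H_j$ are equal to each other and the rest are at most $H^{1/\log\log H}$.

\begin{Theorem}\label{progression}
There is an absolute constant $c$ with the following property. Let $\gamma_0,\dots,\gamma_m$ be distinct rational numbers lying in an arithmetic progression of $D+1$ terms. Then
\[
\left|\beta_0e^{\gamma_0}+\dots+\beta_me^{\gamma_m}\right|>\frac{M^{1-\delta(M)}}{h_0h_1\cdots h_m},
\qquad \delta(M)=\frac{cm^2\sqrt{\log(2D/m)}}{\sqrt{\log\log M}},
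\]
for all $\overline\beta\in\ZI^{m+1}$ such that $M=\max_j|\beta_j|$ exceeds an effectively computable bound depending only on the $\gamma_j$ and the progression.
\end{Theorem}

\subsection{Comparisons to earlier results}\label{comparisons}

In \cite[Theorem 2.1]{ELM} one has $m\ge2$, and $H$ stands for $\prod_j(2mH_j)$. It is assumed that $\log H\ge\frac12\gamma\log\gamma$ for a certain $\gamma$ with $\log\gamma\ge81m^2\log g_2$. The lower bound obtained there is smaller than $H^{-1-\epsilon_{ELM}}$, where the first summand of the error term already gives
\begin{equation}\label{ELMeps}
\epsilon_{ELM}\ge(6m+2)\sqrt{\frac{\log g_2}{w'}},\qquad w'e^{w'}=2\log H.
\end{equation}

\begin{Theorem}\label{compare}
Whenever \cite[Theorem 2.1]{ELM} applies, Corollary \ref{single} applies to the box $(2mH_1,\dots,2mH_m)$ and gives $\epsilon<\epsilon_{ELM}$.
\end{Theorem}

Unlike the threshold in \cite{ELM}, ours does not involve the discriminant of $\mathbb{I}$. For almost all points, Corollary \ref{almostall} also lowers the factor $m^2$ in the threshold for $\log\log h$ to $m$, when the $\alpha_j$ are measured through their common denominator.

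For $\gamma_j=j$, the coefficient of $1/\sqrt{\log\log M}$ in $\delta(M)$ has order $m^3\sqrt{\log m}$ in \cite{Mahler75} and $m^2\sqrt{\log m}$ in \cite[Corollary 2.4]{ELM}. Theorem \ref{progression} with $D=m$ gives order $m^2$.

\subsection{Examples}

\begin{Example}\label{ex1}
Let $\alpha_j=j$ and $s=Z=1$, so that $G=\log4m$ and $B=7\log(m+1)+3$. For $m=2$ and $\log\log h\ge441$, inequality \eqref{BT} holds with
\[
\epsilon(h)=8.4/\sqrt{\log\log h},
\]
and $8.4$ may be replaced by $4.33$ for large $h$. The constant given in \cite{ELM} for the same range is $18$.
\end{Example}

\begin{Example}\label{ex2}
Let $B=7\log((m+1)Z)+3$. For all but at most $3^m\sqrt Z$ positive integers $q\le Z$ we have
\[
\left|\beta_0+\beta_1e^{1/q}+\dots+\beta_me^{m/q}\right|>h^{-1-6(m+1)B/\log\log h}
\]
for every $\overline\beta\in\ZI^{m+1}$ with $10mB\le\log\log h\le Z^{1/(2m+4)}$.
\end{Example}

\section{Proofs}

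\subsection{A space of Hermite--Pad\'e type approximations}

Let $\lambda_1,\dots,\lambda_m\ge0$ and $b\ge1$ be integers, and put
\[
L=\lambda_1+\dots+\lambda_m,\qquad n=L+b,\qquad T=(m+1)b,
\]
\[
N_0=0,\qquad N_j=L+\lambda_j,\qquad \nu_j=\max\{0,\lambda_j-b\}\qquad(j=1,\dots,m).
\]
Consider tuples $P=(P_0,\dots,P_m)$ of polynomials
\[
P_j(z)=\sum_{l=0}^{n-1}c_{j,l}\frac{z^l}{l!},\qquad c_{j,l}\in\mathbb{I},
\]
with the $c_{j,l}$ as coordinates. Write
\[
E_0=P_0,\qquad E_j=e^{-\alpha_jz}P_j-P_0\qquad(j=1,\dots,m).
\]
Let $\mathcal M$ be the space of all $P$ such that $\ord_{z=0}E_j\ge N_j$ for every $j$.

By an \emph{integral $T$-vector} we mean a non-zero product $\Omega=P^{(1)}\wedge\dots\wedge P^{(T)}$ of elements of $\mathcal M$ whose Pl\"ucker coordinates lie in $\ZI$. The sum of the absolute values of these coordinates is denoted by $\|\Omega\|$. The next lemma takes the place of Siegel's lemma. As in \cite{BV} and \cite{MS}, it measures a space of solutions by the minors of its equations.

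\begin{Lemma}\label{space}
There is an integral $T$-vector $\Omega$ with
\[
\log\|\Omega\|\le\tfrac12Gn^2+T\bigl(n\log(g_1A)+2\log((m+1)n)\bigr).
\]
\end{Lemma}

\begin{proof}
For $j=1,\dots,m$, the condition $P_j-e^{\alpha_jz}P_0=O(z^{N_j})$ says that
\begin{align}
c_{j,l}&=\sum_{r=0}^l\binom lr\alpha_j^{l-r}c_{0,r},&&0\le l<\min\{n,N_j\},\label{determined}\\
0&=\sum_{l=0}^{n-1}\binom{n+i}l\alpha_j^{n+i-l}c_{0,l},&&0\le i<\nu_j.\label{equations}
\end{align}
These are $N_1+\dots+N_m=(m+1)n-T$ conditions in all, so $\dim\mathcal M\ge T$. As unknowns we take the coordinates not determined by \eqref{determined}, namely the $c_{0,l}$ and the $c_{j,l}$ with $j\ge1$, $l\ge N_j$. They are subject to \eqref{equations} only.

Multiply \eqref{equations} by $y_j^{n-1}\alpha_j^{-i-1}$ and take successive differences with respect to $i$. This gives the equivalent system
\begin{equation}\label{integral}
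\sum_{l=0}^{n-1}\binom n{l-i}x_j^{n-1-l}y_j^l\,c_{0,l}=0,\qquad 0\le i<\nu_j,\quad j=1,\dots,m.
\end{equation}
After division of the $l$th column by $X^{n-1-l}Y^l$, the absolute values in each row sum to at most $2^n$. Hence every minor of \eqref{integral} has absolute value at most $2^{n^2}(XY)^{n^2/2}=e^{Gn^2/2}$.

Select a maximal independent set of equations from \eqref{integral}. Adjoin independent equations setting single unknowns equal to zero, until the solution space has dimension exactly $T$. Each non-zero maximal minor of the new system is, up to sign, $1$ or a minor of \eqref{integral}. With suitable signs, these maximal minors are the Pl\"ucker coordinates of a basis of the solution space. There are at most $((m+1)n)^T$ of them.

Finally, apply the injective linear map which restores the coordinates \eqref{determined} and multiplies by $g_1^n$. Its matrix has entries in $\ZI$ of absolute value at most $(g_1A)^n$. So its $T$th exterior power preserves integrality, and it multiplies the sum of the absolute values of the coordinates by at most $((m+1)n(g_1A)^n)^T$.
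\end{proof}

\subsection{Numerical linear forms}

Let $z_1,\dots,z_s\in\mathcal Z$ be distinct and let $\overline\beta_i=(\beta_{i,0},\dots,\beta_{i,m})\in\ZI^{m+1}\setminus\{\overline0\}$ for $i=1,\dots,s$. Put $\Lambda_i=\sum_j\beta_{i,j}e^{\alpha_jz_i}$. To $P\in\mathcal M$ we attach the functions
\begin{equation}\label{Fi}
F_i(z)=\sum_{j=0}^m\beta_{i,j}e^{\alpha_j(z_i-z)}P_j(z)
=\Lambda_iE_0(z)+\sum_{j=1}^m\beta_{i,j}e^{\alpha_jz_i}E_j(z).
\end{equation}
By the first expression, each $F_i^{(k)}(z_i)$ is a linear form in $P$ with coefficients in $\mathbb{I}$. We shall use these forms for
\[
0\le k<t,\qquad\text{where}\quad t=\lceil T/s\rceil+2m^2.
\]

We call the vectors $\overline\beta_i$ \emph{well spread} if, for every $S\subset\{1,\dots,m\}$, at least $s|S|/(m+1)$ of them have a non-zero coordinate with index in $S$. The following zero estimate is a Wronskian argument of the classical Siegel--Shidlovskii kind.

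\begin{Lemma}\label{zero}
Suppose that $b\le\min_j\lambda_j$, or that $b\le\max_j\lambda_j$ and the $\overline\beta_i$ are well spread. If $P\in\mathcal M$ and $\ord_{z=z_i}F_i\ge t$ for all $i$, then $P=0$.
\end{Lemma}

\begin{proof}
Suppose that $S=\{j:P_j\ne0\}$ has $r\ge1$ elements. The functions $e^{-\alpha_jz}P_j$, $j\in S$, are linearly independent. Their Wronskian is an exponential times a non-zero polynomial $W$ of degree at most $r(n-1)$. We show that $W$ has at least $rn$ zeros, a contradiction.

The functions $E_j$, $j\in S$, are another basis of the same space, so
\[
\ord_{z=0}W\ge\sum_{j\in S}\ord_{z=0}E_j-\frac{r(r-1)}2.
\]
If $\overline\beta_i$ has a non-zero coordinate with index in $S$, then $F_i$ is a non-zero member of this space, and hence $\ord_{z=z_i}W\ge t-m$. Note also that
\[
s(t-m)\ge(m+1)(b+m/2).
\]

If $r=m+1$, the orders of the $E_j$ sum to at least $rL$, and all $s$ points contribute. This gives at least $rL-rm/2+r(b+m/2)=rn$ zeros.

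Let $r\le m$. If $b\le\min_j\lambda_j$, then $N_j\ge n$ for all $j\ge1$, and the vanishing of one $P_j$ forces first $P_0=0$ and then $P=0$. So we may assume the second hypothesis of the lemma.

If $0\notin S$, each $E_j$ with $j\in S$ has order at least $L$, and at least $sr/(m+1)$ points contribute. The number of zeros is at least
\[
rL-r(r-1)/2+r(b+m/2)\ge rn.
\]

If $0\in S$, then $E_0=-E_j$ for every $j\notin S$. Therefore the orders of the $E_j$, $j\in S$, sum to at least $rL+\max_j\lambda_j\ge rL+b$. At least $s(r-1)/(m+1)$ points contribute. Since $r\le m$, the number of zeros is at least
\[
rL+b-r(r-1)/2+(r-1)(b+m/2)\ge rn.\qedhere
\]
\end{proof}

\subsection{The determinant}

\begin{Lemma}\label{det}
Assume one of the hypotheses of Lemma \ref{zero}. Let $R\ge\max\{AZ,n/2\}$ and $\theta\in\mathbb{R}$ satisfy
\begin{equation}\label{small}
|\Lambda_i|R^L\le e^{-\theta},\qquad|\beta_{i,j}|R^{-\lambda_j}\le e^{-\theta}\qquad(1\le i\le s,\ 1\le j\le m).
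\end{equation}
Then for every integral $T$-vector $\Omega$ we have
\[
\theta\le\frac{\log\|\Omega\|}T+\frac{st^2}{2T}\log R+t\log g_1+n\log(A^2Z^3)+R+AZ+\log((m+1)T).
\]
\end{Lemma}

\begin{proof}
Let $\Omega=P^{(1)}\wedge\dots\wedge P^{(T)}$. By Lemma \ref{zero} we can choose $T$ of the forms $F_i^{(k)}(z_i)$, $k<t$, whose values at $P^{(1)},\dots,P^{(T)}$ have a non-zero determinant $\Delta$. The orders $k$ of the chosen forms sum to at most $st^2/2$.

We first bound $\Delta$ from below. Write $z_i=p_i/q_i$ as in the definition of $\mathcal Z$. The coefficient of $c_{j,l}$ in $F_i^{(k)}(z_i)$ is
\[
\beta_{i,j}\sum_{r\le\min\{k,l\}}\binom kr(-\alpha_j)^{k-r}\frac{z_i^{l-r}}{(l-r)!},
\]
and it lies in $\ZI$ after multiplication by $g_1^tq_i^n\,l!$. Among $T$ distinct pairs $(j,l)$, each value $l\le L+b-1$ occurs at most $m+1$ times. Hence the product of the corresponding $l!$ divides $\prod_{r=0}^{b-1}(L+r)!^{m+1}$. By the Cauchy--Binet formula, multiplying $\Delta$ by this product, and by $g_1^tq_i^n$ for each row, gives a non-zero element of $\ZI$. Such an element has absolute value at least $1$. Since $l!\le((l+1)/2)^l\le R^l$ for $l<n$, we obtain
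\begin{equation}\label{lower}
|\Delta|^{1/T}\ge g_1^{-t}Z^{-n}R^{-L-(b-1)/2}.
\end{equation}

For the upper bound we expand, for $P\in\mathcal M$,
\[
E_j(z)=\sum_{r\ge0}\psi_{j,r}(P)\frac{(Az)^{N_j+r}}{(N_j+r)!},\qquad j=0,\dots,m.
\]
By the binomial theorem, each $\psi_{j,r}$ is a linear form in the coordinates of $P$ with coefficients of absolute value at most $1$. So the determinant of the values of any $T$ of these forms at $P^{(1)},\dots,P^{(T)}$ has absolute value at most $T!\,\|\Omega\|$. It vanishes unless the $T$ pairs $(j,r)$ are distinct, and in that case
\begin{equation}\label{collision}
\sum r\ge(m+1)\frac{b(b-1)}2=\frac{T(b-1)}2.
\end{equation}

The second expression in \eqref{Fi} gives an expansion $F_i^{(k)}(z_i)=\sum_{j,r}a_{j,r}\psi_{j,r}$ of each row. Put $\sigma=R/(AZ)\ge1$. As $|z_i|\le Z$, we have
\[
\sum_{l\ge\max\{k,N_j\}}\sigma^{l-N_j}\frac{A^l|z_i|^{l-k}}{(l-k)!}\le\sigma^{-N_j}(A\sigma)^ke^{A\sigma Z}\le\sigma^{-N_j}R^ke^R.
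\]
Using \eqref{small} and $N_j\le2L$, we deduce
\begin{align*}
\sum_{j,r}|a_{j,r}|\sigma^r
&\le R^ke^R\Bigl(|\Lambda_i|+e^{AZ}\sum_{j=1}^m|\beta_{i,j}|\sigma^{-N_j}\Bigr)\\
&\le(m+1)e^{R+AZ-\theta}(AZ)^{2L}R^{k-L}.
\end{align*}
Expand $\Delta$ by multilinearity in its rows; the series converges absolutely. By \eqref{collision}, $|\Delta|$ is at most $T!\,\|\Omega\|\,\sigma^{-T(b-1)/2}$ times the product of these weighted sums. Therefore
\begin{equation}\label{upper}
|\Delta|^{1/T}\le(m+1)T\,\|\Omega\|^{1/T}e^{R+AZ-\theta}(AZ)^{2n}R^{st^2/(2T)}R^{-L-(b-1)/2}.
\end{equation}
The factor $R^{-L-(b-1)/2}$ occurs in both \eqref{lower} and \eqref{upper}. Cancelling it and taking logarithms proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main} and corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $s$ distinct points $z_i\in\mathcal Z$ do not admit $\epsilon$. Choose non-zero vectors $\overline\beta_i$ with $|\beta_{i,j}|\le H_j$ for $j\ge1$ and $|\Lambda_i|\le H^{-1-\epsilon}$.

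We first reduce to well spread vectors by induction on $m$. The numbers $X,Y,A,g_1$ enter the argument only as upper bounds and as a common denominator satisfying \eqref{GB}. We may therefore keep them, and $G$ and $B$, unchanged when some $\alpha_j$ are deleted.

Suppose that the defining condition fails for a set $S$. Then $S$ is not empty. Also $S\ne\{1,\dots,m\}$, since $|\Lambda_i|<1$ for every $i$. In particular, this cannot happen for $m=1$. Put $m'=m-|S|$. The number $s'$ of vectors vanishing on $S$ satisfies
\[
s(m'+1)/(m+1)<s'\le s.
\]
Hence $m'^2/s'\le m^2/s$ and $(m'+1)^2/s'\le(m+1)^2/s$. So \eqref{hyp} holds for $m',s'$, and the corresponding error term is at most $\epsilon$. Delete the indices in $S$, and enlarge one remaining $H_j$ so that $H$ is unchanged. The $s'$ vectors now contradict the induction hypothesis.

Thus we may assume that the $\overline\beta_i$ are well spread. Put $\tau=\epsilon/(m+1)$. From \eqref{hyp} we get
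\begin{equation}\label{sizes}
m\eta\le\tfrac15,\qquad s\eta\le\tfrac12,\qquad \eta\ge 2G/w,\qquad m\tau\le0.64,\qquad w\ge15m.
\end{equation}
Choose
\begin{equation}\label{choice}
R=e^w,\qquad\theta=(\tau R-1)w,\qquad\lambda_j=\left\lceil\frac{\log H_j+\theta}w\right\rceil.
\end{equation}
Then $\log H=Rw$, $\theta\ge0$ and $R\le L\le(1+m\tau)R$. Consequently $|\Lambda_i|R^L\le e^{-\tau Rw}$, and \eqref{small} holds. Moreover, $AZ\le e^{B/7}\le R^{1/35}$.

Take $b=\lceil s\eta R/(m+1)\rceil$. By \eqref{sizes}, $b\le R/m\le\max_j\lambda_j$ and
\[
s\eta R\le T\le s\eta R+m+1,\qquad n\le(1+y)R,\qquad y:=m\tau+\frac{s\eta}2+\frac1R<1.
\]
So Lemmas \ref{space} and \ref{det} apply, and they give
\begin{equation}\label{basic}
\theta\le\frac{Gn^2}{2T}+\frac{st^2w}{2T}+(n+t)\log g_1+3n\log(AZ)+R+AZ+\log((m+1)^4n^3).
\end{equation}
Since $G=s\eta^2w$ and $(1+y)^2\le1+3y$, we have
\[
\frac{Gn^2}{2T}\le\frac{\eta Rw}2(1+3m\tau)+\frac34GR+w.
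\]
Since $t\le T/s+3m^2$ and $T/s\ge\eta R\ge1$, we also have
\[
\frac{st^2}{2T}\le\frac{\eta R}2+9m^4,\qquad t\le\frac R2.
\]
The terms of lower order are controlled by
\[
(9m^4+2)w+AZ+\log((m+1)^4n^3)<R/2,
\]
which follows from $m\le w/15$, $n\le2R$ and $AZ\le R^{1/35}$. Substituting all this into \eqref{basic}, we find
\[
\tau Rw<\eta Rw\left(1+\tfrac32m\tau\right)+R\left(\tfrac34G+\tfrac52\log g_1+6\log(AZ)+\tfrac32\right).
\]
By \eqref{GB} the last bracket is at most $B$. Thus
\[
\tau\left(1-\tfrac32m\eta\right)<\eta+B/w.
\]
But $\tau=(1+3m\eta)(\eta+B/w)$, and $(1+3m\eta)(1-\frac32m\eta)\ge1$ when $m\eta\le\frac13$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
We have $g_2\ge2$ and $X,Y\le g_2-1$, whence $G\le3\log g_2$. Further, $A\le g_2$ and $g_1A\le g_2^m$. For $Z=1$ this gives
\[
B\le(4m+3)\log g_2+3\le8m\log g_2.
\]
Hence \eqref{hyp} holds with $s=1$. Put $\xi=\sqrt{(\log g_2)/w}$, so that $m\xi\le1/\sqrt{80}$. Then
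\[
\epsilon\le(m+1)\left(1+3\sqrt{3/80}\right)\left(\sqrt3+8/\sqrt{80}\right)\xi\le4.2(m+1)\xi.
\]
The asymptotic formula follows from \eqref{eps} and $w=\log\log H+O(\log\log\log H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almostall}]
(a) By \eqref{GB} we have $w\ge16mG$. So $s=\lfloor w/(4G)\rfloor$ is at least $w/(8G)$ and satisfies \eqref{hyp}. Then $m\eta\le\frac15$ and $\eta\le\sqrt8\,G/w\le\sqrt2\,B/w$. Thus
\[
\epsilon\le1.6(1+\sqrt2)(m+1)B/w\le4(m+1)B/w.
\]

(b) Given $\overline\beta$, put $u=\log\log h\ge10mB\ge30$ and $k=\lfloor u\rfloor$. Define a box by rounding each $\log h_j$ up to an integer multiple $\log H_j$ of $e^k/k$. At most $(3k)^m$ boxes arise for a given $k$. Each of them satisfies
\[
\log h\le\log H\le(1+m/k)\log h,\qquad 8mB\le0.88u\le w\le k+2.
\]
By (a), each box has at most $k$ exceptional points. Summing over $k\le U$ gives at most $3^mU^{m+2}$ points. At any other point the linear form exceeds $h^{-\omega}$ in absolute value, where
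\[
\omega=\left(1+\frac mk\right)\left(1+\frac{4(m+1)B}{0.88u}\right)
\le1+\frac{4.55(m+1)B+2m}u\le1+\frac{6(m+1)B}u.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{shape} and \ref{progression}}

In this subsection $s=Z=1$ and $H$ is large. Implied constants are effective and, unless stated otherwise, depend only on the $\alpha_j$ and on the progression in Theorem \ref{progression}.

Let $1/w\le\tau\le1/(2m)$, and suppose that $z=1$ does not admit the error term $(m+1)\tau$. Define $R,\theta,\lambda_j$ by \eqref{choice}, so that \eqref{small} holds for some non-zero $\overline\beta_1$. Take $b=\lceil\tau R/(m+1)\rceil$. Then
\[
b\le\tau R-1\le\min_j\lambda_j,\qquad n\le2R,\qquad \tau R\le T\le t=\tau R+O(1).
\]
Both theorems come from writing the equations \eqref{equations} in better unknowns.

\begin{Lemma}\label{change}
Suppose that a homogeneous linear system over $\ZI$ in at most $2n$ unknowns has all its minors bounded by $e^Q\ge1$. Suppose that its solutions are mapped bijectively onto those of \eqref{equations} by a matrix over $\mathbb{I}$ whose entries and common denominator are bounded by $e^{O(n)}$. Then
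\[
\tau^2w\le2Q/R^2+O(\tau).
\]
\end{Lemma}

\begin{proof}
Use this system in place of \eqref{integral} in the proof of Lemma \ref{space}, and compose the final linear map there with the given matrix, cleared of denominators. This yields an integral $T$-vector with $\log\|\Omega\|\le Q+O(Tn)$. Lemma \ref{det} now gives
\[
\tau Rw\le\frac Q{\tau R}+\frac{\tau Rw}2+O(R).\qedhere
\]
\end{proof}

The new unknowns are provided by Hermite's formula. Let $0\le\mu\le n$. To a polynomial $f(v)=\sum_{r<n+\mu}f_rv^r$ we attach the numbers
\begin{equation}\label{Hermite}
c_{0,l}=f_{n+\mu-1-l}\Big/\binom{n+\mu-1}l,\qquad 0\le l<n.
\end{equation}
This is a bijection from the polynomials $f$ divisible by $v^\mu$ onto $\mathbb{I}^n$. The denominators divide $\lcm(1,\dots,2n)=e^{O(n)}$. If $v^\mu$ divides $f$ and $i<\mu$, then the sum in \eqref{equations} equals
\begin{equation}\label{derivative}
\frac{(n+i)!}{(n+\mu-1)!}\,f^{(\mu-1-i)}(\alpha_j).
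\end{equation}

\begin{proof}[Proof of Theorem \ref{shape}]
Let $k$ attain the maximum in the definition of $\rho$, and take $\mu=\nu_k$. By \eqref{derivative}, the equations \eqref{equations} with $j\le k$ and $i<\mu$ say that $f$ is divisible by $v^\mu\prod_{j=1}^k(y_jv-x_j)^\mu$. Take the $n-k\mu$ coefficients of the quotient as unknowns. After clearing denominators, the remaining equations have coefficients bounded by $e^{O(n)}$. Hence Lemma \ref{change} applies with $Q=O((n-k\mu)n)$.

Since $k\lambda_k\ge(1-\rho)R$, we have
\[
n-k\mu=L-k\lambda_k+(k+1)b=O((\rho+\tau)R).
\]
Thus $\tau^2w\le C(\rho+\tau)$ with a constant $C\ge1$ depending only on the $\alpha_j$. This inequality is false for $\tau=3C(\sqrt{\rho/w}+1/w)$, a value which lies in the permitted range when $H$ is large. So $z=1$ admits the error term $(m+1)\tau$ for this $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{progression}]
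Renumber so that $|\beta_0|=M$. Put $\alpha_j=\gamma_j-\gamma_0=a_j\vartheta$, where $\vartheta\in\mathbb{Q}$ is the difference of the progression, $a_j\in\mathbb{Z}$ and $|a_j|\le D$. Note that $D\ge m$. Take $H_j=h_j$. We may assume that $|\sum_j\beta_je^{\alpha_j}|<1$, and then $M=O(H)$. So for large $M$ the number $\kappa=\log H/\log M$ lies in $[\frac12,m]$.

Put $K=\lceil\kappa\rceil$, $d=\lcm(1,\dots,K)$ and $\mu=\max_j\nu_j$. Then $\mu\le R/\kappa+\tau R$, whence $K\mu\le3R$.

We use Fel'dman's polynomials in the form due to Matveev (see \cite{Wald}):
\[
\Phi_l(v)=\binom vK^{\lfloor l/K\rfloor}\binom v{l-K\lfloor l/K\rfloor},\qquad \deg\Phi_l=l.
\]
For $1\le r\le K$ we have
\[
\binom{dv}r=\frac{dv}r\prod_{0<i<r}\left(\frac{dv}i-1\right)\in\mathbb{Z}[v].
\]
By Vandermonde's identity it follows that $\Phi_l(a+dv)\in\mathbb{Z}[v]$ for all $a\in\mathbb{Z}$. On the disc $|v|\le D+1$, each binomial factor of $\Phi_l$ is bounded by $\binom{D+K}K\le(2eD/K)^K$. With Cauchy's inequality we conclude that
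\begin{equation}\label{Feldman}
\frac{d^r}{r!}\Phi_l^{(r)}(a_j)\in\mathbb{Z},\qquad
\left|\frac{d^r}{r!}\Phi_l^{(r)}(a_j)\right|\le d^r\left(\frac{2eD}K\right)^{l+K}\qquad(j=0,\dots,m).
\end{equation}

Take as unknowns the coefficients of $f$ in the basis $\Phi_l(v/\vartheta)$, $l<n+\mu$. By \eqref{Hermite} and \eqref{derivative}, the equations to be imposed are
\[
f^{(r)}(0)=0\quad(0\le r<\mu),\qquad f^{(r)}(\alpha_j)=0\quad(\mu-\nu_j\le r<\mu,\ 1\le j\le m).
\]
After scaling, their coefficients are the integers \eqref{Feldman}. Here $l<4R$ and $r\le3R/K$, and $(\log d)/K$ is bounded by an absolute constant, by Chebyshev's estimate. The minors have order at most $4R$. Hence Lemma \ref{change} applies with $Q=c_0R^2\log(2D/K)$ for an absolute constant $c_0$.

For large $H$, the conclusion of that lemma is false when $\tau^2w=3c_0\log(2D/K)$. Therefore $z=1$ admits the error term
\[
\epsilon=(m+1)\sqrt{3c_0\log(2D/K)/w}.
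\]
Now $H^\epsilon\le M^{K\epsilon}$. The function $K^2\log(2D/K)$ is increasing for $K\le D$, so
\[
K\sqrt{\log(2D/K)}\le m\sqrt{\log(2D/m)}.
\]
Finally, $1/H=M/(h_0\cdots h_m)$ and $w\sim\log\log M$, and the factor $e^{\gamma_0}$ is absorbed for large $M$.
\end{proof}

\subsection{Proofs of comparisons and examples}

\begin{proof}[Proof of Theorem \ref{compare}]
From $we^w=\log H\ge\frac12\gamma\log\gamma$ we get $e^w\ge\gamma/2$. Thus $w\ge80m^2\log g_2>220$, and Corollary \ref{single} applies. Since $w'\le w+\log2$ and $m\ge2$, inequality \eqref{ELMeps} gives
\[
\epsilon_{ELM}\ge0.99(6m+2)\sqrt{\frac{\log g_2}w}>4.2(m+1)\sqrt{\frac{\log g_2}w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Examples \ref{ex1} and \ref{ex2}]
In Example \ref{ex1} take $H_j=h_j$ and $u=\log\log h\ge441$. Then $w\ge0.986u>434$, $G=\log8$ and $B<10.7$. So \eqref{hyp} holds, $\eta<0.0693$, and
\[
\epsilon\sqrt u\le\frac{3(1+6\eta)}{\sqrt{0.986}}\left(\sqrt G+\frac B{\sqrt w}\right)<8.4.
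\]
As $h\to\infty$, the left side tends to $3\sqrt{\log8}<4.33$. Example \ref{ex2} is Corollary \ref{almostall}(b) with $\alpha_j=j$, $z=1/q$ and $U=Z^{1/(2m+4)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker} A. Baker, On some Diophantine inequalities involving the exponential function, Canad. J. Math. 17 (1965), 616--626.

\bibitem{BV} E. Bombieri and J. Vaaler, On Siegel's lemma, Invent. Math. 73 (1983), 11--32.

\bibitem{ELM} A.-M. Ernvall-Hyt\"onen, K. Lepp\"al\"a and T. Matala-aho, An explicit Baker type lower bound of exponential values, arXiv:1309.6053.

\bibitem{EMS} A.-M. Ernvall-Hyt\"onen, T. Matala-aho and L. Sepp\"al\"a, On Mahler's transcendence measure for $e$, arXiv:1704.01374.

\bibitem{Laurent} M. Laurent, Linear forms in two logarithms and interpolation determinants, Acta Arith. 66 (1994), 181--199.

\bibitem{Mahler32} K. Mahler, Zur Approximation der Exponentialfunktion und des Logarithmus, Teil I, J. Reine Angew. Math. 166 (1932), 118--136.

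\bibitem{Mahler75} K. Mahler, On a paper by A. Baker on the approximation of rational powers of $e$, Acta Arith. 27 (1975), 61--87.

\bibitem{MS} T. Matala-aho and L. Sepp\"al\"a, Hermite--Thue equation: Pad\'e approximations and Siegel's lemma, arXiv:1805.00750.

\bibitem{Sank} O. Sankilampi, On the linear independence measures of the values of some $q$-hypergeometric and hypergeometric functions and some applications, thesis, University of Oulu, 2006.

\bibitem{Vaan} K. V\"a\"an\"anen, On a result of Fel'dman on linear forms in the values of some $E$-functions, arXiv:1704.01762.

\bibitem{Wald} M. Waldschmidt, Diophantine Approximation on Linear Algebraic Groups, Springer, 2000.

\end{thebibliography}

\end{document}
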